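\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Generalized Sobolev inequalities in convex sets\\ beyond McCann's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
In dimension $d\ge3$, we characterize the entropies that satisfy a generalized Sobolev inequality uniformly over convex domains and uniformly convex potentials. The criterion consists of two explicit conditions on the pressure and is strictly weaker than McCann's condition. We also find, for $d\ge2$, the exact order at which the best constant blows up when the diffusion degenerates.
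\end{abstract}

\section{Introduction}

\subsection{Outline of the ideas}

The equation $\partial_tu=\nabla\cdot(u\nabla(H'(u)+V))$, set in a convex domain with no flux at the boundary, dissipates the entropy $\int H(u)+uV$. A generalized Sobolev inequality bounds the excess of entropy over its minimum by the rate of dissipation, and so forces exponential relaxation. For power functions $H$, such inequalities go back to Del Pino and Dolbeault \cite{DD02} and Otto \cite{Ott01}. General functions $H$ were treated with flows by Carrillo, J\"ungel, Markowich, Toscani and Unterreiter \cite{CJMTU01}, and with optimal transport in \cite{CGH04,AGK04}. Our starting point is the version of Zugmeyer \cite[Theorems 1.3 and 1.6]{Zug20}, which holds in every closed convex set, with no boundary condition on $u$.

All these results require McCann's condition \cite{McC97}: the pressure $U(x)=xH'(x)-H(x)$ must be such that $U(x)/x^{1-1/d}$ is nondecreasing. So does the recent classification by Arnold, Carrillo and Matthes \cite{ACM26} of the Lyapunov functionals that are accessible to the Bakry--\'Emery method. Caillet and Coudreuse \cite{CC26} allow more general dissipations, but for Boltzmann's entropy. McCann's condition is known to be necessary for contraction in the Wasserstein distance \cite{BC14}. The results we know of without it involve constants that depend on the data; see \cite{BBDGV09} for very fast diffusion, and \cite{KV19} for equations with a reaction term.

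In this article we determine what the inequality itself requires of $H$. Since the entropy need not be displacement convex, we do not differentiate it along a flow. Both sides of the inequality, as well as the mass constraint, are linear in the reference measure. The localization lemma of Lov\'asz and Simonovits \cite{LS93,KLS95} therefore reduces the problem to segments, as it does for the logarithmic Sobolev inequality \cite{CM17}. On a segment, we compare $H$ with an entropy satisfying McCann's condition, in the spirit of Holley and Stroock \cite{HS87}. This comparison breaks down where $H''$ is small. There we use capacity estimates of the kind introduced by Maz'ya \cite{Maz11} and Muckenhoupt \cite{Muc72}, and applied to logarithmic Sobolev inequalities by Bobkov and G\"otze \cite{BG99}.

\subsection{Model example: a gas close to its critical point}

For $0\le a\le1$, consider the strictly convex entropy and the pressure
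\begin{equation}\label{eq:gas}
H_a(x)=x\log x-ax^2+\frac{x^3}6,\qquad U_a(x)=x-ax^2+\frac{x^3}3 .
\end{equation}
McCann's condition reads $3-3a(d+1)x+(2d+1)x^2\ge0$ for all $x>0$, that is,
\[
a\le \frac2{d+1}\sqrt{\frac{2d+1}3}.
\]
In dimension $3$ this threshold is about $0.76$. Yet the diffusivity $U_a'$ stays positive until $a=1$, when it vanishes at density $1$.

The following heuristic, which is made rigorous in section \ref{se:cones}, shows what goes wrong as $a\to1$. Take a thin truncated cone with cross-section $t^{d-1}$, $t\ge t_0$, and a quadratic potential that is minimal on the small face. Choose the mass so that the equilibrium density on that face is $1$. The gas is very compressible there: raising the chemical potential by $\eps$ stores a mass of order $\eps t_0^{d-1}B$ near the face, where
\[
B\approx\int_0^1\frac{dx}{\sqrt{H_a'(1)-H_a'(x)}}\approx(1-a)^{-1/4}.
\]
If $t_0^{d-1}B\approx1$, this reservoir is as large as the rest of the cone. It can only be emptied through a neck of resistance $\int_{t_0}^1t^{1-d}dt$, and so the relaxation time is at least of this order. We shall prove that no configuration is worse.

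\subsection{Statement of the results}

Let $d\ge2$. Let $H:\R_+\to\R$ be continuous and strictly convex, of class $C^2$ on $(0,\infty)$, with $H(0)=0$. Set $\psi=H'$ and $U(x)=x\psi(x)-H(x)$. Let $g$ be the inverse of $\psi$, extended by zero on $(-\infty,\psi(0^+)]$.

\begin{defi}
We denote by $K_d(H)\in[0,\infty]$ the smallest $K$ such that
\begin{equation}\label{eq:main}
\int_\Omega H(u)-H(v)+(u-v)V\le\frac K{2C}\int_\Omega u\,|\nabla\psi(u)+\nabla V|^2
\end{equation}
holds for every closed convex set $\Omega\subset\R^d$ with nonempty interior, every $C>0$, every $V\in C^2(\Omega)$ with $\nabla^2V\ge CI_d$ and $-V<\psi(+\infty)$, and every positive $u\in C^1(\Omega)$ such that $\int_\Omega u=\int_\Omega v<\infty$, where $v=g(-V)$.
\end{defi}

The integrand on the left is nonnegative, so \eqref{eq:main} always makes sense. The main theorem of \cite{Zug20} says that $K_d(H)\le1$ under McCann's condition. We replace that condition with the following two.

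\begin{hypo}\label{hp:A}
$\displaystyle A:=\sup_{0<a\le b}\ \frac{U(a)}{U(b)}\Big(\frac ba\Big)^{1-1/d}<\infty$.
\end{hypo}

\begin{hypo}\label{hp:B}
$\displaystyle B:=\sup_{b>0}\ \frac{\sqrt{U(b)}}{b^{3/2}}\int_0^b\frac{dx}{\sqrt{\psi(b)-\psi(x)}}<\infty$.
\end{hypo}

Clearly $A\ge1$, and McCann's condition is the case $A=1$. Since $\int_0^b(\psi(b)-\psi(x))dx=U(b)$, Jensen's inequality gives $B\ge1$.

\begin{thrm}\label{th:iff}
Let $d\ge3$. Then $K_d(H)$ is finite if and only if hypotheses \ref{hp:A} and \ref{hp:B} hold.
\end{thrm}

The next theorem estimates the constant. From now on, $X\lesssim Y$ means that $X/Y$ is bounded by a constant depending only on $d$ and on an upper bound for $A$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\begin{thrm}\label{th:size}
Let $d\ge2$ and assume hypothesis \ref{hp:A}. Then
\begin{equation}\label{eq:size}
K_d(H)\approx
\begin{cases}
\log(2B)&\text{if }d=2,\\
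B^{\frac{d-2}{d-1}}&\text{if }d\ge3,
\end{cases}
\end{equation}
both sides being infinite together. Moreover,
\begin{equation}\label{eq:explicit}
1\le K_d(H)\le\kappa A^{\frac{d(d+3)}{d-1}},\qquad\text{where }\ \kappa=\max\Big(1,\ \frac{d-1}d\sup_{x>0}\frac{U(x)}{xU'(x)}\Big).
\end{equation}
\end{thrm}

\begin{rmrk}
Under McCann's condition $A=\kappa=1$, so \eqref{eq:explicit} contains the theorem of \cite{Zug20} with its sharp constant. In general, smooth solutions of the flow relax in entropy at the rate $2C/K_d(H)$, whatever the domain, the potential and the mass. Our lower bounds use only compact domains, quadratic potentials and smooth densities.
\end{rmrk}

\begin{coro}\label{th:gas}
For the entropy \eqref{eq:gas}, $K_d(H_a)$ is finite exactly when $a<1$. Uniformly in $a\in[0,1)$,
\[
K_2(H_a)\approx\log\frac2{1-a},\qquad K_d(H_a)\approx(1-a)^{-\frac{d-2}{4(d-1)}}\quad(d\ge3).
\]
\end{coro}

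The inequality can even survive when the diffusivity vanishes at a positive density, in which case $\kappa=\infty$.

\begin{coro}\label{th:deg}
Let $d\ge2$, $q>0$ and $U'(x)=\min(|x-1|^q,1)$. Then $K_d(H)$ is finite if and only if $q<1$.
\end{coro}

\begin{rmrk}
We do not decide whether hypothesis \ref{hp:A} is necessary when $d=2$, nor which entropies satisfy $K_d(H)=1$. We have not tried to optimize the dependence on $A$.
\end{rmrk}

Section \ref{se:regular} treats the case $\kappa<\infty$ on a segment and derives the corollaries. Section \ref{se:deg} deals with general pressures and returns to $\R^d$. The lower bounds are proved in section \ref{se:nec}.

\section{Proof for nondegenerate pressures}\label{se:regular}

\subsection{Some notation: profiles and needles}

It is convenient to work with $g$ rather than $H$. We call \emph{profile} a continuous function $g:(-\infty,s_+)\to\R_+$ that vanishes on $(-\infty,s_-]$, is an increasing bijection from $(s_-,s_+)$ onto $(0,\infty)$, and has a finite primitive $P(s)=\int_{-\infty}^sg$. Here $-\infty\le s_-<s_+\le\infty$. Profiles correspond to entropies of class $C^1$ through $H(x)=\int_0^xg^{-1}$, and then $P(\psi(x))=U(x)$. Set
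\begin{equation}\label{eq:D}
D_g(\sigma,\tau)=P(\tau)-P(\sigma)-g(\sigma)(\tau-\sigma)=\int|s-\tau|\,\one_{\{s\text{ between }\tau\text{ and }\sigma\}}\,dg(s).
\end{equation}
The integrand on the left of \eqref{eq:main} is $D_g(\psi(u),-V)$.

On $(s_-,s_+)$, define $\theta=P/g$ and $W=P^{-1/(d-1)}$, so that $W'=-W/((d-1)\theta)$. With $A_*=A^{d/(d-1)}$, hypothesis \ref{hp:A} takes either of the equivalent forms
\begin{equation}\label{eq:A}
\frac{g(t)}{g(s)}\le A_*\Big(\frac{P(t)}{P(s)}\Big)^{\frac d{d-1}},\qquad |W'(t)|\le A_*|W'(s)|\qquad(s\le t).
\end{equation}
It implies that $P\to\infty$ and $W\to0$ at $s_+$. The case $A=1$ is that of a convex $W$. The constant $B$ is the smallest one for which
\begin{equation}\label{eq:B}
\int_{s<b}\frac{dg(s)}{\sqrt{b-s}}\le B\frac{g(b)}{\sqrt{\theta(b)}}\qquad(s_-<b<s_+).
\end{equation}
Hypothesis \ref{hp:A} is assumed everywhere except in section \ref{se:conc}. We put $\delta_s=\theta(s)/(10A_*)$.

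\begin{lemm}\label{th:local}
Let $s\in(s_-,s_+)$.
\begin{enumerate}
\item[(i)] If $|t-s|\le5\delta_s$, then $t\in(s_-,s_+)$, $g(t)\approx g(s)$ and $\delta_t\approx\delta_s$.
\item[(ii)] For all $\lambda>0$, $g(s-\lambda)\lesssim g(s)(\delta_s/\lambda)^d$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (i), if $t\le s$, then $P(t)\ge P(s)-g(s)(s-t)\ge P(s)/2$. If $t\ge s$, then \eqref{eq:A} gives $W(t)\ge W(s)-A_*|W'(s)|(t-s)\ge W(s)/2$ as long as $t<s_+$, so $s_+$ cannot be reached. Thus $P(t)\approx P(s)$, and $g(t)\approx g(s)$ follows from \eqref{eq:A} and monotonicity.

In (ii) we may assume $s-\lambda>s_-$. Then $W(s-\lambda/2)\ge\lambda|W'(s)|/(2A_*)$, whence $P(s-\lambda/2)\lesssim P(s)(\delta_s/\lambda)^{d-1}$. Conclude with $g(s-\lambda)\le2P(s-\lambda/2)/\lambda$.
\end{proof}

A \emph{needle} is a compact interval $J\subset(0,\infty)$ with the measure $d\mu=h\,dt$, where $h(t)=t^{d-1}$. On a needle we are given $V\in C^2(J)$ with $V''\ge1$ and $\min V=V(t_0)=0$, and a $C^1$ function $\sigma:J\to(s_-,s_+)$, which stands for $\psi(u)$. Write $f=\sigma+V$ and, for $c<s_+$,
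\[
\E_g(c)=\int_JD_g(\sigma,c-V)\,d\mu,\qquad \I_g=\int_Jg(\sigma)f'^2\,d\mu .
\]
We say that $c$ is \emph{balanced} for $g$ if $\int g(c-V)\,d\mu=\int g(\sigma)\,d\mu$. In that case
\begin{equation}\label{eq:shift}
\E_g(c')-\E_g(c)=\int_JD_g(c-V,c'-V)\,d\mu\ge0\qquad(c'<s_+),
\end{equation}
so $c$ minimizes $\E_g$. A balanced constant exists, because $c\mapsto\int g(c-V)\,d\mu$ increases continuously from $0$ to $\infty$ on $(s_-,s_+)$. The limit at $s_+$ is clear if $s_+=\infty$. Otherwise, since $V$ is Lipschitz, the integral is at least $k(P(c)-P(c-k'))$ for some $k,k'>0$ independent of $c$, and this tends to infinity.

\subsection{Transport and convex envelope}

We first recall the transport argument of \cite{CGH04,AGK04} in our setting.

\begin{lemm}\label{th:mccann}
If $g$ is a profile with $A=1$, then $\min\E_g\le\frac12\I_g$.
\end{lemm}
\begin{proof}
Let $c$ be balanced, $u=g(\sigma)$ and $v=g(c-V)$. Let $T:J\to J$ be the increasing map sending $u\mu$ to $v\mu$, and $\xi=T-t$. Since $\{v>0\}$ is an interval, $T$ is continuous on $J$ and $C^1$ in its interior, with $j:=u/v(T)=T'(T/t)^{d-1}$. Also $\xi\ge0$ at the left end of $J$ and $\xi\le0$ at the right end. An integration by parts and the arithmetic-geometric inequality give
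\[
\int u\xi\sigma'\,d\mu\le-\int U(u)\Big(T'+(d-1)\frac Tt-d\Big)d\mu\le-d\int U(u)(j^{1/d}-1)\,d\mu .
\]
The derivative of $\ell\mapsto\ell^dH(\ell^{-d})$ is $-d\,U(x)/x^{1-1/d}$ at $x=\ell^{-d}$, so this function is convex. Hence $-d\,U(u)(j^{1/d}-1)\le uH(v(T))/v(T)-H(u)$. Moreover $\xi V'+\xi^2/2\le V(T)-V$. Adding up,
\[
\int u\Big(\xi f'+\frac{\xi^2}2\Big)d\mu\le\int \big(H(v)-H(u)+(v-u)V\big)\,d\mu=-\E_g(c),
\]
and the left-hand side is at least $-\frac12\I_g$.
\end{proof}

\begin{prop}\label{th:envelope}
Let $g$ be a profile satisfying \eqref{eq:A} and locally Lipschitz on $(s_-,s_+)$. Assume that $g'\le\kappa\frac d{d-1}g^2/P$ almost everywhere, with $\kappa\ge1$. Then $\min\E_g\le\frac12\kappa A_*^{d+3}\,\I_g$.
\end{prop}
\begin{proof}
Let $\tilde W$ be the convex envelope of $W$ on $(s_-,s_+)$. It is tangent to $W$ on the contact set $\{\tilde W=W\}$ and locally affine elsewhere, so it is $C^1$. We claim that
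\begin{equation}\label{eq:slopes}
|W'|/A_*\le-\tilde W'\le A_*|W'| .
\end{equation}
Let $s$ lie outside the contact set, let $l$ be the tangent to $\tilde W$ at $s$, and put $k=W-l$. Then $k\ge0$ and $k(s)>0$. If the first inequality failed at $s$, then by \eqref{eq:A} $k'$ would be bounded above by a negative constant on $(s_-,s]$. For small $\eps>0$ we would then have $k(t)\ge\eps(s+\eps-t)$ for all $t$. This gives an affine minorant of $W$ exceeding $\tilde W$ at $s$, which is absurd. If the second inequality failed, $k'$ would be bounded below by a positive constant on $[s,s_+)$, and the symmetric argument applies.

Both $W$ and $\tilde W$ vanish at $s_+$, so \eqref{eq:slopes} yields $W/A_*\le\tilde W\le W$. Put $\tilde P=\tilde W^{1-d}$ and $\tilde g=\tilde P'=(d-1)\tilde W^{-d}|\tilde W'|$. Then
\[
g/A_*\le\tilde g\le A_*^{d+1}g .
\]
The continuous function $\tilde g$ equals $g$ on the contact set. On the complementary intervals,
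\[
\tilde g'=d(d-1)\tilde W^{-d-1}\tilde W'^2\ge A_*^{-2}d(d-1)W^{-d-1}W'^2=A_*^{-2}\frac d{d-1}\frac{g^2}P .
\]
It follows that $\tilde g$ is locally Lipschitz and that $dg\le\kappa A_*^2\,d\tilde g$. So $\tilde g$ is a profile, with the same $s_\pm$ as $g$, to which lemma \ref{th:mccann} applies. By \eqref{eq:D}, $\E_g\le\kappa A_*^2\E_{\tilde g}$, while $\I_{\tilde g}\le A_*^{d+1}\I_g$.
\end{proof}

Since $g'P/g^2=U(x)/(xU'(x))$ at $s=\psi(x)$, this is the upper bound in \eqref{eq:explicit} on a needle.

\subsection{Computation of the constants in two examples}

\begin{proof}[Proof of corollaries \ref{th:gas} and \ref{th:deg}]
We have $U_a(x)\approx x+x^3$ uniformly in $a$, and $U(x)\approx x$ in the second example, where the constants may depend on $q$. So $A$ is bounded, and by theorem \ref{th:size} it only remains to estimate $B$.

If $b\notin[\frac12,2]$, then in both examples $\psi'\gtrsim U(b)/b^2$ on $[3b/4,b]$. Hence $\psi(b)-\psi(x)\gtrsim(b-x)U(b)/b^2$ for all $x<b$, and these values of $b$ contribute a bounded amount to $B$.

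Let now $b\in[\frac12,2]$ and $0<z<b$. In the first example $\psi'(x)=(1-x)^2/x+2(1-a)$, so that
\[
\psi(b)-\psi(b-z)\gtrsim(1-a)z+z^3 ,
\]
and the reverse inequality holds for $b=1$, $z\le\frac12$. The substitution $z=y\sqrt{1-a}$ gives $B\approx(1-a)^{-1/4}$ for $a<1$, and $B=\infty$ for $a=1$. In the second example the same two inequalities hold with $z^{1+q}$ on the right, so $B<\infty$ exactly when $q<1$.
\end{proof}

\section{Study of degenerate pressures}\label{se:deg}

In sections \ref{se:smooth} and \ref{se:needle} we assume both hypotheses, fix a needle, and write $\I=\I_g$. Put
\[
\Lambda(y)=\int_y^1z^{1-d}dz,\qquad x_*=\tfrac12B^{-1/(d-1)},\qquad\Theta=\Lambda(x_*)\ge\tfrac12 .
\]
The number $\Theta$ is comparable to the right-hand side of \eqref{eq:size}, and our goal is to find $c$ with $\E_g(c)\lesssim\Theta\I$. We call \emph{branches} the components of $J\setminus\{t_0\}$. On each of them $V$ is monotone, and
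\begin{equation}\label{eq:Vprime}
|V'(t)|\ge|t-t_0|,\qquad V'^2\ge2V .
\end{equation}

\subsection{The smoothed profile}\label{se:smooth}

We spread the measure $dg$ at the scale $\delta_s$, after adding to it one atom. For $b\in(s_-,s_+)$, let $m_b$ be the sum of $dg$ and of a mass $g(b)$ placed at $b$. Let $Z_s=(s-3\delta_s,s+3\delta_s)$, and define $g_b$ by $g_b(-\infty)=0$ and
\[
g_b'(y)=\int\frac{\one_{Z_s}(y)}{\delta_s}\,dm_b(s).
\]

\begin{lemm}\label{th:b}
Uniformly in $b$, $g_b\approx g$ and $g_b'\lesssim g/\theta$. Moreover, one can choose $b$ so that it is balanced for $g_b$, and then $\E_{g_b}(b)\lesssim\I$.
\end{lemm}
\begin{proof}
If $s-3\delta_s<y$, then $g(s)\lesssim g(s-3\delta_s)\le g(y)$ by lemma \ref{th:local}. Therefore
\begin{equation}\label{eq:count}
m_b\{s:\ s-3\delta_s<y\}\lesssim g(y).
\end{equation}
This gives $g_b\lesssim g$. It also gives $g_b'\lesssim g/\theta$, since $\delta_s\approx\delta_y$ for $y\in Z_s$. For $s\le y$, half of $Z_s$ lies below $y$, so $g_b\ge3g$. Finally $g_b'>0$ on $(s_-,s_+)$. Thus $g_b$ is a profile with the same $s_\pm$, and it satisfies the assumptions of proposition \ref{th:envelope} with constants $\lesssim1$. Consequently $\min\E_{g_b}\lesssim\I$ for every $b$.

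The function $b\mapsto\int(g_b(\sigma)-g_b(b-V))\,d\mu$ is continuous. It is nonnegative at $b=\min f\in(s_-,s_+)$. It tends to $-\infty$ as $b\to s_+$, because $g_b\approx g$. So it vanishes somewhere, and \eqref{eq:shift} concludes the proof.
\end{proof}

We fix this $b$ and set
\[
\delta=\delta_b,\qquad G=g(b),\qquad Y=\{V\le2\delta\}=[\alpha,\beta],\qquad L=\beta-\alpha,\qquad M=Lh(\beta).
\]
Then $L\le4\sqrt\delta$ and $\mu(Y)\le M$. On the upper half $Y'$ of $Y$ we have $h\approx h(\beta)$, so $\mu(Y')\approx M$. We choose a base point according to whether the minimum of $V$ is far from the apex:
\[
t_1=t_0\quad\text{if }t_0\ge x_*\beta,\qquad t_1=\beta\quad\text{otherwise.}
\]
For $t\in Y\setminus\{t_1\}$, let $R(t)=\big|\int_{t_1}^tdy/h(y)\big|$, and let $Y_t$ be the set of points of $Y$ that lie at or beyond $t$ as seen from $t_1$. We set $R(t_1)=0$.

\begin{lemm}\label{th:muck}
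One has $h(\beta)R(\beta)\le2\Theta L$. Let $\nu$ be a measure on $Y$ such that, for all Borel sets $S$,
\begin{equation}\label{eq:nu}
\nu(S)\lesssim\sup_{y\in S}\frac{h(y)}{|y-t_0|},\qquad\nu(S)\lesssim\frac B{\sqrt\delta}\sup_Sh .
\end{equation}
Then $\nu(Y_t)R(t)\lesssim\Theta$ for all $t\in Y\setminus\{t_1\}$.
\end{lemm}
\begin{proof}
We use throughout that $R(t)\le R(y)$ for $y\in Y_t$.

Suppose that $t_0\ge x_*\beta$. The ratio $h(y)R(y)/|y-t_0|$ is at most $1$ for $y<t_0$. For $y\in(t_0,\beta]$ it is the mean of $z^{1-d}$ over $[t_0/y,1]$, which is at most $\Theta/(1-x_*)\le2\Theta$. Both claims follow.

Suppose that $t_0<x_*\beta$. Then $R(\beta)=0$ and $\beta\le2L\lesssim\sqrt\delta$. With $z=y/\beta$, we have $h(y)R(y)=\beta z^{d-1}\Lambda(z)$. For $z>2x_*$,
\[
\frac{h(y)R(y)}{y-t_0}\le2z^{d-2}\Lambda(z)\le2\Theta ,
\]
and we use the first bound in \eqref{eq:nu} on this part of $Y_t$. For $z\le2x_*$, we have $\Lambda(z)\le\Theta+x_*z^{1-d}$ and $\Theta\ge x_*(2x_*)^{1-d}$. Hence $z^{d-1}\Lambda(z)\lesssim x_*^{d-1}\Theta\le\Theta/B$, and we use the second bound on the remaining part.
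\end{proof}

We now move $b$ towards $f(t_1)$. Let $\phi_0$ be the function $f-b$ truncated to $[-\delta,\delta]$, and put $a=\phi_0(t_1)$ and $c=b+a$.

\begin{lemm}\label{th:c}
One has $a^2GM/\delta\lesssim\Theta\I$ and $\E_{g_b}(c)\lesssim\Theta\I$.
\end{lemm}
\begin{proof}
Thanks to the atom, $g_b'\ge G/\delta$ on $Z_b$. So $D_{g_b}(\sigma,b-V)\ge G\phi_0^2/(2\delta)$ on $Y$, by \eqref{eq:D}. At almost every point of $Y$ where $\phi_0'\ne0$, we have $\sigma>b-3\delta$, hence $g(\sigma)\gtrsim G$. Together with lemma \ref{th:b}, this gives
\[
\frac G\delta\int_Y\phi_0^2\,d\mu+G\int_Y\phi_0'^2\,d\mu\lesssim\I .
\]
For $t\in Y'$, lemma \ref{th:muck} yields $R(t)\lesssim\Theta L/h(\beta)$. By the Cauchy--Schwarz inequality,
\[
a^2\le2\phi_0(t)^2+2R(t)\int_Y\phi_0'^2\,d\mu .
\]
Integrating over $Y'$ and using $L^2\lesssim\delta$ proves the first claim.

By \eqref{eq:shift} and \eqref{eq:D},
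\[
\E_{g_b}(c)-\E_{g_b}(b)\le\frac{a^2}2\sup_{|r|\le\delta}\int_Jg_b'(b+r-V)\,d\mu ,
\]
so it suffices to show that this supremum is $\lesssim GM/\delta$. On $Y$ the integrand is $\lesssim G/\delta$. At a point $t$ where $V(t)=\lambda>2\delta$, convexity gives $|V'(t)|\ge2\delta/L$ and $t\le\beta\lambda/(2\delta)$. Changing variables on each branch and using lemma \ref{th:local}(ii), we bound the integral over $J\setminus Y$ by a constant times
\[
\frac M\delta\int_{2\delta}^\infty\Big(\frac\lambda\delta\Big)^{d-1}g_b'(b+r-\lambda)\,d\lambda
\lesssim\frac M\delta\sum_{k\ge1}2^{k(d-1)}g\big(b-(2^k-1)\delta\big)\lesssim\frac{GM}\delta .\qedhere
\]
\end{proof}

\subsection{Proof of the inequality on a needle}\label{se:needle}

\begin{prop}\label{th:needle}
With the constant $c$ chosen above, $\E_g(c)\lesssim\Theta\I$.
\end{prop}
\begin{proof}
Let $\tau=c-V$ and $\phi=\sigma-\tau=f-c$. Define
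\begin{equation}\label{eq:E}
E(s)=\int_J|s-\tau|\,\one_{\{s\text{ between }\tau\text{ and }\sigma\}}\,d\mu,\qquad\bar E(s)=\frac1{\delta_s}\int_{Z_s}E(y)\,dy .
\end{equation}
By \eqref{eq:D} and lemma \ref{th:c},
\begin{equation}\label{eq:layers}
\E_g(c)=\int E\,dg,\qquad\int\bar E\,dg+G\bar E(b)=\E_{g_b}(c)\lesssim\Theta\I .
\end{equation}
Call a level $s$ \emph{central} if $|s-c|\le\delta$. The central levels have $dg$-measure $\lesssim G$. Set $\eta=\delta$ for a central level, and $\eta=\min(\delta_s,|s-c|/4)$ for any other level. In the second case $\eta\approx\delta_s$: indeed, if $|s-c|<4\delta_s$, then $\delta_s\approx\delta_c\approx\delta<|s-c|$.

Let $E_0(s)$ be the part of the integral $E(s)$ that comes from the points where $|s-\tau|\le\eta$. With $\phi_1=\min(|\phi|,\eta)$,
\begin{equation}\label{eq:E0}
E_0(s)\le\int_J|s-\tau|\,\one_{\{|s-\tau|\le\phi_1\}}\,d\mu .
\end{equation}

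\emph{Step 1: the term $E-E_0$.} Suppose that $s$ is between $\tau$ and $\sigma$, with $|s-\tau|>\eta$. Every $y$ within $\eta/2$ of $s$, on the side of $\tau$, is also between $\tau$ and $\sigma$, and $|y-\tau|\ge|s-\tau|/2$. Hence
\[
E(s)-E_0(s)\le\frac4\eta\int_{s-\eta}^{s+\eta}E(y)\,dy .
\]
This is at most $4\bar E(b)$ for central levels, and $\lesssim\bar E(s)$ for the others. By \eqref{eq:layers}, $\int(E-E_0)\,dg\lesssim\Theta\I$.

\emph{Step 2: $E_0$ at the other levels.} If $s>c+\delta$, then $s-\tau>\eta$ everywhere and $E_0(s)=0$. Let $s<c-\delta$ and $\lambda=c-s\ge4\eta$. We work on one branch, and assume that its subinterval $S=\{|V-\lambda|\le\eta\}$ is not empty.

Let $t'$ be the end of $S$ nearest to $t_0$, and $p=|V'(t')|$. By convexity and \eqref{eq:Vprime},
\[
|V'|\ge p\ \text{ on }S,\qquad|S|\le2\eta/p,\qquad|t'-t_0|\ge3\eta/p,\qquad p^2\ge\eta .
\]
Let $S'$ be the interval of length $\eta/p$ adjacent to $S$ on the side of $t_0$, and $S''=S\cup S'$. On $S''$ we have $|\tau-s|\le2\eta$. If $t\in S$, and $y\in S''$ lies between $t_0$ and $t$, then $t\le3y$, so $h(t)\lesssim h(y)$.

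For $0<r<\eta$, let $\omega(r)$ be the supremum of $h$ on $S\cap\{\phi_1\ge r\}$, or zero if this set is empty. Given $t$ in this set, either $\phi_1\ge r$ on all of $S'$, or $\phi_1(y)=r$ for some $y\in S''$ between $t_0$ and $t$. Therefore
\[
\omega(r)\lesssim\frac p\eta\,\mu\big(S''\cap\{\phi_1\ge r\}\big)+\sum_{y\in S'',\ \phi_1(y)=r}h(y).
\]
Taking $V-\lambda$ as a variable, we see that the contribution of the branch to \eqref{eq:E0} is at most $\frac2p\int_0^\eta r\omega(r)\,dr$. By the area formula and $p^2\ge\eta$, this is bounded by a constant times
\[
\frac1\eta\int_{S''}\phi_1^2\,d\mu+\frac1p\int_{S''}\phi_1|\phi_1'|\,d\mu\lesssim\frac1\eta\int_{S''}\phi_1^2\,d\mu+\int_{S''}\phi_1'^2\,d\mu .
\]
At each point of $S''$, the levels $y$ within $\phi_1$ of $\tau$, on the side of $\sigma$, satisfy $|y-s|\le3\eta\le3\delta_s$. So $\frac12\int_{S''}\phi_1^2\,d\mu\le\delta_s\bar E(s)$. Moreover, $\sigma>s-3\delta_s$ at almost every point of $S''$ where $\phi_1'\neq0$. We have shown that
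\[
E_0(s)\lesssim\bar E(s)+\int_{\{\sigma>s-3\delta_s\}}f'^2\,d\mu .
\]
By \eqref{eq:layers} and \eqref{eq:count}, the integral of the right-hand side against $dg$ is $\lesssim\Theta\I$.

\emph{Step 3: $E_0$ at the central levels.} Here $\eta=\delta$, and only points of $Y$ contribute to \eqref{eq:E0}. If $|a|=\delta$, the bound $E_0\le\delta M$ and the first claim of lemma \ref{th:c} suffice. Otherwise $c=f(t_1)$, so that $\phi_1(t_1)=0$. For $|r|\le\delta$, define a measure on $Y$ by
\[
\nu_r(S)=\int_{|s-c|\le\delta}\ \sum_{t\in S\setminus\{t_0\},\ V(t)=c+r-s}\frac{h(t)}{|V'(t)|}\ dg(s).
\]
The change of variables $r=s-\tau(t)$ in \eqref{eq:E0} gives
\begin{equation}\label{eq:central}
\int_{|s-c|\le\delta}E_0\,dg\le\int_{-\delta}^\delta|r|\,\nu_r\{\phi_1\ge|r|\}\,dr .
\end{equation}
The sum defining $\nu_r$ has at most two terms. The measure $\nu_r/G$ satisfies the first bound in \eqref{eq:nu} because $|V'|\ge|t-t_0|$. It satisfies the second because $|V'|\ge\sqrt{c+r-s}$, so that we can apply \eqref{eq:B} at the level $c+r$, where $g\approx G$ and $\theta\approx\delta$.

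Consider one side of $t_1$ in $Y$. The part of $\{\phi_1\ge|r|\}$ on this side, if not empty, is contained in $Y_t$, where $t$ is the point nearest to $t_1$ at which $\phi_1=|r|$. By lemma \ref{th:muck}, its $\nu_r$-measure is $\lesssim G\Theta/R(t)$. The area formula then bounds \eqref{eq:central} by a constant times
\[
G\Theta\int_Y\frac{\phi_1|\phi_1'|}R\,dt\le2G\Theta\int_Y\phi_1'^2\,d\mu .
\]
The last step uses the Cauchy--Schwarz inequality and Hardy's inequality $\int\phi_1^2R^{-2}dR\le4\int(d\phi_1/dR)^2dR$ on each side of $t_1$. Finally, $\sigma>b-4\delta$ at almost every point of $Y$ where $\phi_1'\ne0$. Hence $G\int_Y\phi_1'^2\,d\mu\lesssim\I$, and the proof is complete.
\end{proof}

\subsection{Extension to convex domains}

The upper bounds in theorem \ref{th:size} follow from propositions \ref{th:envelope} and \ref{th:needle} and the next statement.

\begin{prop}
If $\min\E_g\le\frac K2\I_g$ for all needles, all $V$ and all $\sigma$, then $K_d(H)\le K$.
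\end{prop}
\begin{proof}
We use the localization lemma \cite{LS93}: if $F_1,F_2$ are integrable lower semicontinuous functions on $\R^d$ with positive integrals, then there are points $y,z$ and a positive affine function $l$ on $(0,1)$ such that
\[
\int_0^1F_i((1-t)y+tz)\,l(t)^{d-1}dt>0,\qquad i=1,2.
\]
For continuous functions on a convex body, the segment can be taken in that body. To see this, redefine the functions as a large negative constant on the boundary, extend them by zero, and restrict the resulting segment.

By a dilation we may take $C=1$. Assume first that $\Omega$ is compact and that \eqref{eq:main} fails. Then $F=D_g(\psi(u),-V)-\frac K2u|\nabla\psi(u)+\nabla V|^2$ is continuous, and $\int_\Omega(F-\eps)>0$ for some $\eps>0$. The lemma, applied to $F-\eps\pm n(u-v)$, gives probability measures $\mu_n$ on segments such that
\[
\int F\,d\mu_n\ge\eps+n\Big|\int(u-v)\,d\mu_n\Big| .
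\]
The parameters $(y,z,l)$ stay in a compact set. In the limit we get a measure $\mu$ of the same form with $\int F\,d\mu\ge\eps$ and $\int(u-v)\,d\mu=0$.

The limit segment is not a point, since $F\le0$ wherever $u=v$. In a suitable arclength coordinate $t\ge0$, the density of $\mu$ is proportional to $t^{d-1}$ or to $1$. These weights are uniform limits from above of $(t+1/n)^{d-1}$ and $(1+t/n)^{d-1}$, which are multiples of needle weights after a translation. So the assumed inequality holds for $\mu$ as well. The restriction of $v$ is the balanced equilibrium, and derivatives along the segment are bounded by gradients. Hence $\int F\,d\mu\le0$, a contradiction.

If $\Omega$ is unbounded, let $\Omega_n=\Omega\cap\{|x|\le n\}$. Since $V$ attains its minimum, $\eps-V<s_+$ for small $\eps>0$, and
\[
\int_\Omega g(-\eps-V)<\int_\Omega u<\int_\Omega g(\eps-V).
\]
So for large $n$ there are constants $c_n\to0$ with $\int_{\Omega_n}g(c_n-V)=\int_{\Omega_n}u$. Apply the compact case to $\Omega_n$ and $V-c_n$, and conclude by Fatou's lemma.
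\end{proof}

\section{Necessity of the hypotheses}\label{se:nec}

\subsection{Thin cones}\label{se:cones}

We prove the lower bounds in theorem \ref{th:size}. We may assume that $K=K_d(H)$ is finite.

\begin{lemm}\label{th:test}
Let $J=[t_0,t_2]$ be a needle and $V=C(t-t_0)^2/2$, with $C>0$. Let $\sigma$ be continuous, nonincreasing and piecewise $C^1$ on $J$, with $\sigma(t_0)\in(s_-,s_+)$. Then $\min\E_g\le\frac K{2C}\I_g$.
\end{lemm}
\begin{proof}
Suppose first that $u=g(\sigma)$ is smooth and positive. Apply \eqref{eq:main} to the function $u(t)$ in the convex set $\{(t,y)\in J\times\R^{d-1}:|y|\le t/n\}$. Take the potential $V(t)+C|y|^2/2-c_n$, where $c_n$ is fixed by the mass. As $n\to\infty$, $c_n$ tends to the balanced constant, and we obtain the claim.

The general case follows from three approximations. In each of them $u$ converges uniformly, and so $\min\E_g$ converges. First, replacing $\sigma$ by $\max(\sigma,\psi(\eps))$ makes $u$ positive, and increases $\I_g$ by at most $\eps\int V'^2d\mu$. Next, let $\chi_\eps$ be the inverse of $t\mapsto t+\eps(u(t_0)-u(t))$, restricted to $J$. Then $u\circ\chi_\eps$ is Lipschitz. Since $0\le\chi_\eps'\le1$ and $\chi_\eps$ tends uniformly to the identity, $\chi_\eps'\to1$ in $L^2$, and $\sigma\circ\chi_\eps\to\sigma$ in $H^1$. Finally, a positive Lipschitz function can be mollified, because $\psi$ is $C^1$.
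\end{proof}

\begin{proof}[Proof that $K\ge1$]
Take $J=[1,2]$ and a constant density $u$, so that $\frac1{2C}\I_g=\int uV\,d\mu$. The equilibrium minimizes the entropy at fixed mass. So for any bounded $u_1\ge0$ with the same mass as $u$,
\[
\int\big(H(u)-H(u_1)+(u-u_1)V\big)\,d\mu\le K\int uV\,d\mu .
\]
Divide by $C$, let $C\to\infty$, and then concentrate $u_1$ near $t=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:size}]
Since $K\ge1$, we may assume that $B$ is large. Take a large finite $B'<B$, and a level $b$ at which \eqref{eq:B} fails with the constant $B'$. Set $G=g(b)$ and $\ell=\sqrt{\delta_b}$. Define $x\le\frac14$ by $x^{d-1}=2\sqrt{20A_*}/B'$. We use lemma \ref{th:test} with $C=1$ and $t_0=x\ell$.

For $s<b$, let $t_s=t_0+\sqrt{2(b-s)}$, and put
\[
\nu(S)=\int_{\{t_s\in S\}}\frac{h(t_s)}{V'(t_s)}\,dg(s),\qquad S_1=(t_0,2t_0),\qquad S_2=(t_0+\ell,t_2).
\]
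The levels with $t_s\ge2t_0$ contribute at most $G/t_0$ to $\int dg(s)/\sqrt{2(b-s)}$. Hence
\[
\nu(S_1)\ge t_0^{d-1}\Big(\frac{B'G}{\sqrt{2\theta(b)}}-\frac G{t_0}\Big)=G\ell^{d-2}(2-x^{d-2})\ge G\ell^{d-2}.
\]
On $S_2$ we have $h/V'\ge\ell^{d-2}$. As $g(b-\delta_b/2)\approx G$, we get $\nu(S_2)\gtrsim G\ell^{d-2}$ once $t_2$ is large enough.

Let $\phi$ be the continuous function equal to $1$ on $[t_0,2t_0]$ and to $0$ on $[\ell,t_2]$, with $h\phi'$ constant in between. For $\sigma=b-V+\eps\phi$,
\[
\I_g\le\eps^2g(b+\eps)\int\phi'^2\,d\mu=\eps^2g(b+\eps)\frac{\ell^{d-2}}{\Lambda(2x)} .
\]
The balanced constant is $c=b+\eps a_\eps$ with $a_\eps\in[0,1]$, and $a_\eps\to a$ along some sequence $\eps\to0$. If $t_s\in S_1\cup S_2$, the function $E$ of \eqref{eq:E} satisfies
\[
\eps^{-2}E(s)\to\frac{(\phi(t_s)-a)^2}2\,\frac{h(t_s)}{V'(t_s)} .
\]
Since $\E_g(c)=\int E\,dg$, Fatou's lemma and lemma \ref{th:test} give
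\[
(1-a)^2\nu(S_1)+a^2\nu(S_2)\le\frac{KG\ell^{d-2}}{\Lambda(2x)} .
\]
Therefore $K\gtrsim\Lambda(2x)$, with $x\approx B'^{-1/(d-1)}$. It remains to let $B'$ increase to $B$.
\end{proof}

\subsection{Concentration}\label{se:conc}

Theorem \ref{th:size} is now proved. Together with the next proposition, it implies theorem \ref{th:iff}. In this subsection hypothesis \ref{hp:A} is not assumed, and the implicit constants depend only on $d$.

\begin{prop}
If $d\ge3$ and $K=\max(1,K_d(H))$ is finite, then $A\lesssim K^{(2d-2)/(d-2)}$.
\end{prop}
\begin{proof}
Let $\gamma=\frac12-\frac1d>0$, let $w$ be a primitive of $\sqrt x\,\psi'(x)=U'(x)/\sqrt x$, and put $q(a)=a^{1/d}(\psi(2a)-\psi(a))$. Then
\begin{equation}\label{eq:q}
U(2a)-U(a)\approx q(a)a^{1-1/d},\qquad w(2a)-w(a)\approx q(a)a^\gamma .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{eq:bubble}
q(a)\,b^\gamma\lesssim K\big(w(b)-w(a/2)\big)\qquad\text{for }b\ge4a .
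\end{equation}
Let $\Omega$ be the unit ball, and write $\langle\cdot\rangle$ for averages over it. Put $p=\psi(2a)-\psi(a)$, $C=2^{-d-4}p/K$ and $V=C|x|^2/2-c$. For some $c\in[\psi(a),\psi(a)+C/2]$, the equilibrium $v$ has mean $a$. Its entropy is at most that of the constant function $a$.

Let $u$ be positive and Lipschitz with mean $a$; by mollification, \eqref{eq:main} applies to it. Since $H(u)-H(a)-\psi(a)(u-a)\ge p(u-2a)_+$, we obtain
\[
p\langle(u-2a)_+\rangle-\frac{Ca}2\le\frac KC\langle|\nabla w(u)|^2\rangle+KCa .
\]
Define $r$ by $b(2r)^d=a/2$. Take $u=b$ for $|x|\le r$ and $u=a'$ for $|x|\ge2r$, with $w(u)+\eps u$ affine in $|x|$ in between. This function is Lipschitz, and it has mean $a$ for some $a'\in[a/2,a]$. Moreover $\langle(u-2a)_+\rangle\ge2^{-d-2}a$. By the choice of $C$,
\[
\frac{p^2a}{K^2}\lesssim\langle|\nabla w(u)|^2\rangle\lesssim\big(w(b)-w(a/2)+\eps b\big)^2r^{d-2}.
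\]
Letting $\eps\to0$ proves \eqref{eq:bubble}.

\emph{Step 2.} Fix $b>0$, let $X=\{2^{-k}b:k\ge2\}$, and let $a_0\in X$. By \eqref{eq:q}, $xq(x)\to0$ as $x\to0$. So $q(x)\min(1,x/a_0)$ attains its maximum over $X$ at some point $a$. Then $q(a_0)\le q(a)$, and $q(x)\le2q(a)$ for all $x\in X$ with $x\ge a/2$. For $n\ge1$, summing \eqref{eq:q} gives
\[
w(2^{-n}b)-w(a/2)\lesssim q(a)\,2^{-n\gamma}b^\gamma ,
\]
while $w(b)-w(2^{-n}b)\le2^{n/2}U(b)/\sqrt b$. Choose $n$ so that $2^{n\gamma}$ is comparable to a sufficiently large multiple of $K$. The first of these two contributions is then absorbed by the left-hand side of \eqref{eq:bubble}, and
\[
q(a_0)\le q(a)\lesssim K^{1+\frac1{2\gamma}}\,\frac{U(b)}{b^{1-1/d}} .
\]
This holds for every $a_0\in X$. Since $U(0^+)=0$, we can sum the first relation in \eqref{eq:q} over the points of $X$ below a given one. We find
\[
\frac{U(x)}{x^{1-1/d}}\lesssim K^{1+\frac1{2\gamma}}\,\frac{U(b)}{b^{1-1/d}}
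\]
for all $x=2^{-k}b$ with $k\ge1$, and hence for all $x\le b$, because $U$ is increasing. As $1+\frac1{2\gamma}=\frac{2d-2}{d-2}$, the proof is complete.
\end{proof}

\end{document}
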